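\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\begin{document}

\title{Lech-independent ideals and a short proof of Meng's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)\to(S,\n)$ be a flat local map between rings of dimension $d$. Suppose that, up to completion, $S$ is standard graded and $\m S$ is minimally generated by forms of degrees $t_1\le\dots\le t_r$. We give a short proof of Meng's inequality $e(S)\ge e(R)t_1\cdots t_{r-d}$, using prime avoidance and the Euler characteristic of a Koszul complex. The argument also shows that $t_1\cdots t_r$ divides the length of $S/\m S$.
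\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The behavior of Hilbert--Samuel multiplicity under flat maps is the subject of a conjecture that goes back to Lech \cite{Lech60}.

\begin{conjecture}\label{conj}
Every flat local map $(R,\m)\to(S,\n)$ of Noetherian local rings satisfies $e(R)\le e(S)$.
\end{conjecture}

For a long time only special cases were known, among them:
\begin{enumerate}
\item bases of dimension at most two, and complete intersection closed fibers \cite{Lech60,Lech64};
\item bases that are strict complete intersections \cite{HUB};
\item three-dimensional bases containing a field \cite{Ma17};
\item standard graded bases over a perfect field \cite{Ma23}.
\end{enumerate}
The recent preprint \cite{OAI} presents a proof of the whole conjecture, by way of vector bundles on blowups, normalized lengths and reduction to positive characteristic. We make no use of it.

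This paper concerns a theorem of Meng \cite[Theorem A]{Meng}. It treats a graded target, and its conclusion improves on Conjecture~\ref{conj} by a product of degrees.

\begin{theoremA*}[See Theorem~\ref{thm:A}]
Let $(R,\m)\to(S,\n)$ be a flat local map of Noetherian local rings, both of dimension $d$. Suppose that $\widehat S\cong\widehat G$ for a standard graded algebra $G$ over a field, and that $\m\widehat S$ corresponds to $J\widehat G$, where $J\subset G$ is minimally generated by forms of degrees $t_1\le\dots\le t_r$. Then
\[
e(S)\ge e(R)\,t_1\cdots t_{r-d}.
\]
\end{theoremA*}

These are Meng's hypotheses; minimality of the generators is the standing Assumption 2.1 of \cite{Meng}. The proof given there develops a theory of strongly Lech-independent ideals. It expands elements of $\widehat S$ along the standard monomials of an initial ideal, and counts those monomials with a Stanley decomposition and an analysis of poles. It then invokes the inequality $l(G/J)\ge t_1\cdots t_r$ of Hanes \cite{Hanes}.

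Our proof is the chain
\begin{equation}\label{eq:chain}
e(R)\,t_1\cdots t_r\ \le\ e(R)\,l(G/J)\ =\ e(J)\ \le\ e(S)\,t_{r-d+1}\cdots t_r .
\end{equation}
The equality is immediate from flatness. The right inequality holds for \emph{every} homogeneous ideal of finite colength, by prime avoidance, and this observation replaces the whole theory of expansions. The left inequality is that of Hanes. We do not quote it, but prove directly that $t_1\cdots t_r$ \emph{divides} $l(G/J)$.

Both steps have precedents. Herzog and Zheng \cite{HZ} bound multiplicities by comparing an ideal with general forms of a single degree inside it (see also \cite[Section 3]{Put}); we let the degrees vary. That free summands of a conormal module split off exterior algebras is known from work of Iyengar \cite{Iyengar}; see also \cite{ABIM}. Koszul complexes of Lech-independent sequences are studied in \cite{Brochard,Kekkou}, and anticommutation relations like \eqref{eq:clifford} below are used to prove freeness in \cite{BIK}. We need only an elementary form of this splitting, which we check by hand. The divisibility comes from keeping track of internal degrees.

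Meng also proves an upper bound for $e(S)$ in terms of the asymptotic Samuel function $\bar v$, for strongly Lech-independent ideals in equal characteristic \cite[Theorem B]{Meng}. Comparison with a parameter ideal gives this bound too, with neither hypothesis.

\begin{theoremB*}[See Theorem~\ref{thm:B}]
Let $(S,\n)$ be a Noetherian local ring of dimension $d\ge1$, and let $I=(x_1,\dots,x_r)$ be $\n$-primary. Put $q_i=\bar v(x_i)$ and suppose $q_1\le\dots\le q_r$. Then $q_d<\infty$ and $e(S)\le e(I)/(q_1\cdots q_d)$.
\end{theoremB*}

Section~\ref{se:prelim} fixes notation. Section~\ref{se:colength} proves the divisibility. Section~\ref{se:mult} proves the right inequality in \eqref{eq:chain} and then the two theorems.

\section{Preliminaries and standing assumptions}\label{se:prelim}

We write $l$ for length, and empty products equal $1$. For an ideal $I$ primary to the maximal ideal of a $d$-dimensional Noetherian local ring $(S,\n)$, set
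\[
e(I)=\lim_{i\to\infty}\frac{d!\,l(S/I^i)}{i^d},\qquad e(S)=e(\n).
\]
Thus $I'\subseteq I$ implies $e(I)\le e(I')$. The same notation applies to a standard graded algebra $G$ with homogeneous maximal ideal $G_+$, and $\widehat G$ is the $G_+$-adic completion. The Hilbert series of a graded module $M$ is $HS_M(z)$. Recall that $e(G)=\lim_{z\to1}(1-z)^{\dim G}HS_G(z)$.

\begin{assumption}\label{ass}
$G$ is a standard graded algebra of dimension $d$ over a field $k$. The ideal $J$ is $G_+$-primary and is minimally generated by forms $x_1,\dots,x_r$ of degrees $1\le t_1\le\dots\le t_r$. By Krull's height theorem, $r\ge d$.
\end{assumption}

We use B\'ezout's formula: if $g_1,\dots,g_d$ is a homogeneous system of parameters of $G$, of degrees $a_1,\dots,a_d$, then
\begin{equation}\label{eq:bezout}
e\bigl((g_1,\dots,g_d)\bigr)=e(G)\,a_1\cdots a_d .
\end{equation}
Here is the argument, as in \cite[Proposition 2.10]{HTW}. The multiplicity of a parameter ideal is the alternating sum of the lengths of its Koszul homology modules \cite[Theorem 4.1]{AB}. That sum is the value at $z=1$ of $HS_G(z)\prod_j(1-z^{a_j})$, which is the right side of \eqref{eq:bezout}.

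\section{Lech-independence and colength}\label{se:colength}

In this section we prove the left inequality in \eqref{eq:chain}. It depends only on $J/J^2$.

\begin{definition}[\cite{Lech64}]
The ideal $J$ is \emph{Lech-independent} when the $G/J$-module $J/J^2$ is free.
\end{definition}

In that case the minimal generators $x_1,\dots,x_r$ give a basis of $J/J^2$, because $G/J$ is local. Hence, for elements $c_1,\dots,c_r$ of any free $G$-module $K$,
\begin{equation}\label{eq:indep}
x_1c_1+\dots+x_rc_r=0\quad\Longrightarrow\quad c_1,\dots,c_r\in JK .
\end{equation}

\begin{proposition}\label{prop:div}
Under Assumption~\ref{ass}, if $J$ is Lech-independent, then $t_1\cdots t_r$ divides $l(G/J)$. In particular $l(G/J)\ge t_1\cdots t_r$.
\end{proposition}

\begin{proof}
Let $(K,\partial)$ be the Koszul complex over $G$ on a basis of the linear forms, and let $n=\dim_kG_1$. It is an exterior algebra on $n$ generators, each of homological degree $1$ and internal degree $1$. Let $H$ be the homology of $K/JK$, that is,
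\[
H=\{c\in K:\partial c\in JK\}\,/\,(\partial K+JK).
\]
For a finite-dimensional vector space $V$ with homological degree $p$ and internal degree $q$, put $\chi(V)=\sum_{p,q}(-1)^p(\dim_kV_{p,q})z^q$. Then
\begin{equation}\label{eq:euler}
\chi(H)=\chi(K/JK)=(1-z)^nHS_{G/J}(z).
\end{equation}
We will show that $\prod_i(1-z^{t_i})$ divides this polynomial, using two families of operators on $H$.

Choose $u_j\in K_1$ of internal degree $t_j$ with $\partial u_j=x_j$. The $u_j$ are cycles modulo $J$, so they act on $H$ by left multiplication. They anticommute and have square zero.

Given $[c]\in H$, write $\partial c=\sum_ix_ic_i$ and set $D_i[c]=[c_i]$. This defines a linear map $D_i\colon H\to H$. Indeed, \eqref{eq:indep} shows that $c$ determines $c_i$ modulo $JK$. Applied to $\sum_ix_i\partial c_i=\partial^2c=0$, it also shows that $\partial c_i\in JK$. Finally, if $c=\partial b+\sum_ix_ib_i$, we may take $c_i=\partial b_i$, whose class is zero. The Leibniz rule $\partial(u_jc)=x_jc-\sum_ix_iu_jc_i$ now says that
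\begin{equation}\label{eq:clifford}
D_iu_j+u_jD_i=\delta_{ij}\qquad\text{on }H .
\end{equation}

Put $V_0=H$ and $V_i=H/(u_1H+\dots+u_iH)$. Both $u_i$ and $D_i$ anticommute with $u_1,\dots,u_{i-1}$, so they act on $V_{i-1}$. If $v\in V_{i-1}$ and $u_iv=0$, then $v=u_iD_iv$ by \eqref{eq:clifford}. So the kernel of $u_i$ on $V_{i-1}$ equals its image, and
\[
0\longrightarrow V_i\xrightarrow{\ u_i\ }V_{i-1}\longrightarrow V_i\longrightarrow0
\]
is exact. Since $u_i$ has bidegree $(1,t_i)$, we get $\chi(V_{i-1})=(1-z^{t_i})\chi(V_i)$. Together with \eqref{eq:euler}, this gives
\[
(1-z)^nHS_{G/J}(z)=\chi(V_r)\prod_{i=1}^r(1-z^{t_i}).
\]
Remove all factors $1-z$ from both sides. As $HS_{G/J}(1)=l(G/J)\neq0$, what remains is
\[
HS_{G/J}(z)=Q(z)\prod_{i=1}^r(1+z+\dots+z^{t_i-1})\qquad\text{with }Q\in\mathbb Z[z].
\]
Setting $z=1$ finishes the proof.
\end{proof}

\section{Parameter ideals and inequalities on multiplicities}\label{se:mult}

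In this section we estimate the multiplicity of an ideal by finding a suitable system of parameters inside it. The first estimate needs no independence hypothesis.

\begin{proposition}\label{prop:upper}
Under Assumption~\ref{ass}, $e(J)\le e(G)\,t_{r-d+1}\cdots t_r$.
\end{proposition}

\begin{proof}
Extending $k$ changes no Hilbert series, so we may assume $k$ is infinite. Put $a_j=t_{r-d+j}$. For $j=1,\dots,d$ we choose a form $g_j\in J$ of degree $a_j$ with $\dim G/(g_1,\dots,g_j)=d-j$.

Suppose $g_1,\dots,g_{j-1}$ have been chosen. Let $\p$ be a minimal prime of the ideal they generate, with $\dim G/\p=d-j+1$; it is homogeneous. If $\p$ contained $x_1,\dots,x_{r-d+j}$, the other $d-j$ generators of $J$ would generate an ideal of finite colength in $G/\p$, contradicting Krull's height theorem. So $x_i\notin\p$ for some $i$ with $t_i\le a_j$. Since $\dim G/\p>0$, there is also a linear form $y\notin\p$. Then $y^{a_j-t_i}x_i$ lies in the graded piece $J_{a_j}$ but not in $\p$. Thus each of the finitely many such primes meets $J_{a_j}$ in a proper subspace. As $k$ is infinite, some $g_j\in J_{a_j}$ avoids them all, and it has the required property.

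By \eqref{eq:bezout}, $e(J)\le e\bigl((g_1,\dots,g_d)\bigr)=e(G)\,a_1\cdots a_d$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $(R,\m)\to(S,\n)$ be a flat local map of Noetherian local rings such that:
\begin{enumerate}
\item $R$ and $S$ both have dimension $d$;
\item $\widehat S\cong\widehat G$ for a standard graded algebra $G$ over a field;
\item $\m\widehat S$ corresponds to $J\widehat G$, where $J\subset G$ is minimally generated by forms of degrees $t_1\le\dots\le t_r$.
\end{enumerate}
Then $e(S)\ge e(R)\,t_1\cdots t_{r-d}$.
\end{theorem}

\begin{proof}
By (2), $\dim G=d$ and $e(G)=e(S)$. Put $I=\m S$. Flatness and (1) give $\dim S/I=0$. So $I$ is $\n$-primary, and by (3) the homogeneous ideal $J$ is $G_+$-primary. Thus Assumption~\ref{ass} holds. Artinian local rings are complete, so we have compatible ring isomorphisms $S/I^i\cong G/J^i$ for all $i$.

By flatness,
\[
J^i/J^{i+1}\cong I^i/I^{i+1}\cong(\m^i/\m^{i+1})\otimes_{R/\m}S/I
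\]
is free over $G/J\cong S/I$, of rank $l(\m^i/\m^{i+1})$. The case $i=1$ says that $J$ is Lech-independent. Adding lengths gives $l(G/J^i)=l(R/\m^i)\,l(G/J)$, and so $e(J)=e(R)\,l(G/J)$. Propositions~\ref{prop:div} and~\ref{prop:upper} now yield
\[
e(R)\,t_1\cdots t_r\le e(R)\,l(G/J)=e(J)\le e(S)\,t_{r-d+1}\cdots t_r .
\]
Divide by $t_{r-d+1}\cdots t_r$.
\end{proof}

\begin{remark}
Any proof of Theorem~\ref{thm:A} must account for the inequality in Proposition~\ref{prop:div}, because it is a special case. If $J$ is Lech-independent, then $T_i\mapsto x_i$ makes $G/J^2$ free over $k[T_1,\dots,T_r]/(T_1,\dots,T_r)^2$. For this map the theorem reads $(r+1)\,l(G/J)\ge(r+1)\,t_1\cdots t_r$.
\end{remark}

We end with the upper bound for $e(S)$, which is independent of what precedes. For $x$ in a Noetherian local ring $(S,\n)$, let $\ord(x)=\sup\{i:x\in\n^i\}$ and $\bar v(x)=\lim_{n\to\infty}\ord(x^n)/n$. The limit exists in $[0,\infty]$ by superadditivity, and it is at least $1$ if $x\in\n$. We recall two standard facts, with $d=\dim S$.
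\begin{enumerate}
\item[(F1)] If $I$ is $\n$-primary, the fiber ring $\bigoplus_iI^i/\n I^i$ has dimension $d$. Elements $g_1,\dots,g_d\in I$ whose classes in $I/\n I$ form a system of parameters of this ring generate a reduction of $I$, so $e((g_1,\dots,g_d))=e(I)$ \cite[Chapters 8 and 11]{HS}.
\item[(F2)] For a system of parameters of $S$ and positive integers $n_j$, we have $e((g_1^{n_1},\dots,g_d^{n_d}))=n_1\cdots n_d\,e((g_1,\dots,g_d))$ \cite[Section 11.2]{HS}.
\end{enumerate}

\begin{theorem}\label{thm:B}
Let $(S,\n)$ be a Noetherian local ring of dimension $d\ge1$, and let $I=(x_1,\dots,x_r)$ be $\n$-primary. Put $q_i=\bar v(x_i)$ and suppose $q_1\le\dots\le q_r$. Then $q_d<\infty$ and $e(S)\le e(I)/(q_1\cdots q_d)$.
\end{theorem}

\begin{proof}
Passing to $S[X]_{\n S[X]}$ preserves orders and multiplicities, so we may assume the residue field is infinite. Then the fiber ring of $I$ has a system of parameters of degree one. After Gaussian elimination, its $j$-th member is a linear combination of the classes of $x_j,\dots,x_r$. Lift it to $g_j\in(x_j,\dots,x_r)$. By (F1), $e((g_1,\dots,g_d))=e(I)$.

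Fix real numbers $0<s_j<q_j$ for $1\le j\le d$. There is a constant $C\ge0$ with $\ord(x_i^n)\ge s_jn-C$ for all $n\ge0$ and all $i\ge j$. Expanding $g_j^n$ gives $\ord(g_j^n)\ge s_jn-rC$. For a positive integer $N$, put $n_j=\lceil(N+rC)/s_j\rceil$. Then $g_j^{n_j}\in\n^N$, so (F2) gives
\[
n_1\cdots n_d\,e(I)=e\bigl((g_1^{n_1},\dots,g_d^{n_d})\bigr)\ge e(\n^N)=N^de(S).
\]
Letting $N\to\infty$, we find $e(I)\ge s_1\cdots s_d\,e(S)$. Both claims follow on letting each $s_j$ increase to $q_j$.
\end{proof}

\end{document}
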